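# A short proof and a correction for the sequential metric dimension of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sequential metric dimension (SMD) of a graph counts the adaptive distance queries needed, in the worst case, to identify a hidden node. Ódor and Thiran stated upper and lower bounds on the SMD of $\mathcal G(N,p)$ that differ by a factor $\eta$, which lies asymptotically between $1/2$ and $1$. We give a short, self-contained treatment. The upper bound comes from counting separated pairs, and it improves theirs by the factor $\eta$. The lower bound comes from two rounds of edge exposure. We also show that their lower bound is false as stated: it fails in a window of densities where it pays to query a whole neighbourhood. Outside this window we prove both of their bounds and find the exact leading constant. Inside it we find the order of magnitude.

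## 1. Introduction

Suppose that an infection starts at an unknown node of a network at time zero and crosses each edge in one unit of time. A sensor that records when it is reached then reports its distance from the source. If all sensors are placed in advance, the number needed to identify the source is the *metric dimension* (MD). If each placement may depend on earlier reports, it is the *sequential metric dimension*, studied by Seager [10] and by Bensmail et al. [1].

Bollobás, Mitsche and Prałat [2] estimated the MD of $\mathcal G(N,p)$, and Ódor and Thiran [9] took up the SMD. The upper bound in [9] uses three separate arguments: a union bound over candidate sets, a simulation of the game with reserved nodes, and the upper bound of [2]. The lower bound couples three survival processes. Díaz, Hartle and Moore [4] later gave a short entropy lower bound, aimed at sparser graphs, which does not reach the constant considered here.

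Our upper bound is a single double-counting argument, and our lower bound needs no coupling. Several ingredients come from earlier work. The greedy algorithm and the opponent who always gives the same answer are those of [9]; see also [5] for such an opponent. Lemmas 4 and 5 are variants of estimates in [2, 5], and we prove them in full. Judging a query by the pairs it separates is a standard idea in active learning, as in Dasgupta's splitting index [3].

Section 2 states the results, including the correction to [9]. Section 3 contains the counting argument, and Section 4 the facts we need about $\mathcal G(N,p)$. Section 5 proves the bounds and gives the counterexample. The appendix supplies an additional argument that is needed only when $Np<N^{1/100}$.

## 2. Problem Statement and Summary of Results

### 2.1. Problem Statement

Let $G=(V,E)$ be a connected graph on $N$ nodes with distance $d$. Write $S(v,j)$ for the set of nodes at distance exactly $j$ from $v$, and $B(A,j)$ for the set of nodes within distance $j$ of a node or set $A$.

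In each round, Player 1 queries a node and Player 2 answers with its distance from the target. The *candidates* are the nodes consistent with all answers so far. Player 2 must keep at least one candidate, and the game ends when exactly one remains. The length of the game under optimal play is $\mathrm{SMD}(G)$. If Player 1 must choose queries in polynomial time, it is $\mathrm{SMDP}(G)\ge\mathrm{SMD}(G)$. The polynomial-time algorithm MAX-GAIN always chooses a query that minimizes the largest possible number of remaining candidates.

### 2.2. Summary of Results

Throughout, $G\sim\mathcal G(N,p)$ with
$$p\gg \log^5(N)/N,\qquad 1-p\gg 1/\sqrt N,$$
so $G$ is connected asymptotically almost surely (a.a.s.). Put $\delta=Np$. Let $i\ge0$ be the largest integer with $\delta^i=o(N)$, so that $c=\delta^{i+1}/N=\Omega(1)$. Passing to subsequences, we assume that $i=0$ for all $N$ or $i\ge1$ for all $N$. Define
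$$\gamma=\begin{cases}\max(p,\,1-p)& i=0,\\ \max(e^{-c},\,1-e^{-c}-\delta^i/N)& i\ge1,\end{cases}$$
$$\lambda=\log(1/\gamma),\qquad \eta=1+\log_N\lambda,\qquad r_0=\frac{\eta\log N}{\lambda}=\frac{\log(N\lambda)}{\lambda}.$$
The main theorem of [9] asserts that a.a.s.
$$\mathrm{SMD}(G)\ge(1-o(1))\,r_0\qquad\text{and}\qquad \mathrm{SMDP}(G)\le(1+o(1))\,r_0/\eta .$$

Call $p$ *exceptional* if, along some subsequence, $c/\log\delta$ tends to a constant $\alpha$ with $1\le\alpha<i$.

**Theorem 1.** *A.a.s. $\mathrm{SMDP}(G)\le(1+o(1))r_0$ and $\mathrm{SMD}(G)=\Theta(r_0)$. If $p$ is not exceptional, then a.a.s. both $\mathrm{SMD}(G)$ and $\mathrm{SMDP}(G)$ equal $(1+o(1))r_0$.*

Thus the upper bound of [9] always holds, in a stronger form, and its lower bound holds for every non-exceptional $p$. The latter restriction cannot be dropped.

**Proposition 2.** *Let $i\ge2$ be fixed and let $c/\log\delta\to\alpha\in(1,i)$, for instance $\delta^{i+1}=\alpha N\log\delta$. Then $r_0=(i/\alpha+o(1))\delta$, but a.a.s.*
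$$\mathrm{SMDP}(G)\le\Big(\max\Big\{1,\frac{i-1}{\alpha}\Big\}+o(1)\Big)\delta .$$

For example, when $i=2$ and $\alpha=3/2$, the lower bound of [9] is $(4/3-o(1))\delta$, while $(1+o(1))\delta$ queries suffice. For exceptional $p$ with $\alpha=1$ or $i\to\infty$, we neither prove nor refute the constant claimed in [9].

## 3. Warmup: Queries that Separate Pairs

If every pair of nodes is separated by many queries, then every set is split well by some query. No randomness is involved.

**Lemma 3.** *Suppose that $|S(u,l)\setminus S(v,l)|\ge\beta N$ for all $u\ne v$. Let $W$ be a set of $n\ge2$ nodes, and let $s_w$ be the fraction of $W$ at distance $l$ from $w$. Then some $w\in V$ satisfies $s_w(1-s_w)\ge(1-1/n)\beta$.*

*Proof.* Count the triples $(w,u,v)\in V\times W\times W$ with $d(w,u)=l\ne d(w,v)$. Each $w$ contributes $n^2s_w(1-s_w)$, and each of the $n(n-1)$ ordered pairs $u\neq v$ contributes at least $\beta N$. Now average over $w$. ∎

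## 4. Expansion Properties of $\mathcal G(N,p)$

We use two standard inequalities.

- *Chernoff's bound* [8, Section 2.1]. Let $X$ be a sum of independent indicators and $0<\tau\le1$. Then $\mathbb P(X\le(1-\tau)\mu)\le e^{-\tau^2\mu/2}$ for $\mu\le\mathbb EX$, and $\mathbb P(X\ge(1+\tau)\mu)\le e^{-\tau^2\mu/3}$ for $\mu\ge\mathbb EX$.
- *Harris's inequality* [7]. For increasing events determined by independent indicators, the probability that all occur is at least the product of their probabilities.

If $i\ge1$, then $p\le c/\delta=\delta^i/N=o(1)$, and
$$1-\gamma=\min(1-e^{-c},\,e^{-c}+c/\delta)\ge c/\delta=\Omega(N^{-1/2}),$$
because $\delta^i=(cN)^{i/(i+1)}$. Hence, for every $i\geq 0$,
$$\gamma\ge\tfrac12-o(1),\qquad \lambda\ge1-\gamma=\Omega(N^{-1/2}),\qquad \log(N\lambda)=\Theta(\log N).\tag{1}$$
Our error parameter is $\xi=\delta^{-1/5}=o(1/\log N)$.

**Lemma 4.** *A.a.s., for all $A\subseteq V$ and $0\le j\le i$,*
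$$\big(1-\xi-2|A|\delta^j/N\big)|A|\delta^j\le|B(A,j)|\le(1+\xi)|A|\delta^j.\tag{2}$$

*Proof.* Put $\zeta=\xi^2$. Then $\zeta^2\delta\gg\log N$, and $i\zeta=o(\xi)$ since $i\le\log N$. By Chernoff's bound, a.a.s. $|B(v,1)|\le(1+\zeta)\delta$ for all $v$. This gives the upper bound.

If $|A|=a\le1/p$, then $|B(A,1)|$ dominates $\mathrm{Bin}(N,1-(1-p)^a)$, whose mean is at least $(1-pa/2)\delta a$. So the inequality
$$|B(A,1)|\ge(1-\zeta-pa)\,\delta a$$
fails with probability at most $e^{-\zeta^2\delta a/4}\le N^{-2a}$. It is trivial for $a>1/p$, so a.a.s. it holds for all $A$. Apply it to $A,B(A,1),\dots,B(A,j-1)$ in turn, and use $p\sum_{l<j}|B(A,l)|\le2|A|\delta^j/N$. ∎

Let $h(t)=1-(1-p)^t$ be the probability that a node has a neighbour in a given set of $t$ other nodes. For $i\ge1$,
$$t=(1+O(\xi+c/\delta))\,\delta^i\quad\Longrightarrow\quad 1-h(t)=(1+o(1))e^{-c}+O(N^{-2}).\tag{3}$$
Indeed, $(1-p)^t=\exp(-c+O(c\xi+c^2/\delta))$. The error in the exponent is $o(1)$ if $c\le3\log N$, and otherwise both $(1-p)^t$ and $e^{-c}$ are at most $N^{-2}$.

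To *explore from $A$ to depth $j$* is to reveal all pairs of nodes that meet $B(A,j-1)$; at depth $0$ nothing is revealed. This determines $B(w,j)$ for each $w\in A$, and the other pairs remain independent. When we apply a lemma to sets already revealed, we abandon the exploration if they violate its conclusion. All such outcomes lie in the single event, of probability $o(1)$, that the lemma fails. They therefore do not enter our union bounds.

**Lemma 5.** *A.a.s. $|S(u,i+1)\setminus S(v,i+1)|\ge(1-o(1))\gamma(1-\gamma)N$ for all $u\ne v$.*

*Proof.* By (1), $\gamma(1-\gamma)N=\Omega(\sqrt N)$. By Chernoff's bound with $\tau=N^{-1/5}$, it suffices to bound the left side below by a sum of independent indicators with mean at least $(1-o(1))\gamma(1-\gamma)N$. For $i=0$, take $\mathrm{Bin}(N-2,p(1-p))$.

For $i\ge1$, explore from $\{u,v\}$ to depth $i$. Put $A_u=S(u,i)\setminus B(v,i)$ and $A_v=S(v,i)\setminus B(u,i)$. By (2),
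$$|A_u|\ge|B(\{u,v\},i)|-|B(v,i)|-|B(u,i-1)|\ge(1-O(\xi+c/\delta))\delta^i,$$
and likewise for $A_v$. A node $x$ lies in $S(u,i+1)\setminus S(v,i+1)$ in each of two cases:

- $x\in A_v$, and $x$ has a neighbour in $A_u$;
- $x\notin B(\{u,v\},i)$, and $x$ has a neighbour in $A_u$ but none in $B(v,i)$.

These events are independent for different $x$. By (3), the expected number that occur is at least
$$h(|A_u|)\Big(|A_v|+(1-o(1))N(1-p)^{|B(v,i)|}\Big)\ge(1-o(1))(1-e^{-c})(c/\delta+e^{-c})N.$$
For either value of $\gamma$ we have $(1-e^{-c})(c/\delta+e^{-c})\ge\gamma(1-\gamma)$. ∎

Balls of radius $i$ are nearly disjoint, so a small set cannot cover much of many of them. We need this in the following form, where $z=(1-2\xi)\delta^i$.

**Lemma 6.** *Let $i\ge1$, assume (2), and fix $\theta>0$. Suppose that $|F|\le\delta^i/\xi$ and that $Z_w=B(w,i)\setminus F$ has at least $\theta\delta^i$ nodes for each $w\in R$. Then*
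$$\prod_{w\in R}h(|Z_w|)\ge\tfrac12\,h(z)^{|R|}\exp\big(-|F|/(\theta\delta^i)\big).$$

*Proof.* If $c>1/\xi$, every factor is at least $1-e^{-\theta c}\ge1-N^{-2}$, and we are done. So assume $c\le1/\xi$, which gives $\delta^i/N\le\xi^4$.

Let $H=\{w\in R:|Z_w|<z\}$ and $k=\lceil2/\xi^2\rceil$. For nonempty $H'\subseteq H$ with $|H'|\le k$, (2) gives $|B(H',i)|\ge|H'|(z+\xi\delta^i/2)$. Therefore
$$0<\sum_{w\in H'}(z-|Z_w|)\le|H'|z-|B(H',i)|+|F|\le|F|-|H'|\xi\delta^i/2 .$$
This is impossible for $|H'|=k$. Hence $|H|<k$, and taking $H'=H$ gives $\sum_{w\in H}(z-|Z_w|)\le|F|$.

Finally, with $\kappa=-\log(1-p)$, we have $0\le(\log h)'(t)=\kappa/(e^{\kappa t}-1)\le1/t$. So
$$\sum_{w\in R}\log h(|Z_w|)\ge|R|\log h(z)-|F|/(\theta\delta^i).\qquad∎$$

## 5. Main Results

**Theorem 7.** *Let $r_1=\log(N\lambda)/(\lambda+100\log(\delta)/\delta)$. The following hold a.a.s.*

*(i) From any set of $n$ candidates, MAX-GAIN finishes within*
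$$\frac{(1+o(1))\max\{0,\log(n\lambda)\}+o(\log N)}{\lambda}$$
*queries. In particular, $\mathrm{SMDP}(G)\le(1+o(1))r_0$.*

*(ii) $\mathrm{SMD}(G)\ge(1-o(1))\min(r_0,\delta)$.*

*(iii) $\mathrm{SMD}(G)\ge(1-o(1))r_1$.*

Part (iii) follows from (ii) unless $r_1>\delta$, which forces $\delta<N^{1/100}$. That case is treated in the appendix.

*Proof of Theorem 1.* We always have $\lambda\delta\ge\log\delta$, since $\delta e^{-c}+c\ge\log\delta$ for every $c$. So $r_1\ge r_0/101$, and the first sentence of the theorem follows.

For the second, pass to a subsequence on which $c/\log\delta\to\alpha\in[0,\infty]$ and $i$ is constant or tends to infinity. If $i=0$, $\alpha<1$ or $\alpha=\infty$, then $\lambda\delta\gg\log\delta$, so $r_1=(1-o(1))r_0$. The only other non-exceptional case is $1\le i\le\alpha<\infty$. There $c/\delta\le\lambda\le\delta^{-1+o(1)}$, so $r_0\le(i/\alpha+o(1))\delta$ and (ii) applies. ∎

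### 5.1. Proof of Theorem 7, Upper Bound

Suppose that $n\ge\sqrt{\log N}/\lambda$ candidates remain. By Lemmas 3 and 5, there is a query for which the fraction $s$ of candidates at distance $i+1$ satisfies
$$s(1-s)\ge(1-o(1))\gamma(1-\gamma).$$
It follows that $\min(s,1-s)\ge(1-o(1))(1-\gamma)$. Indeed, $t(1-t)$ increases on $[0,1/2]$, and by (1) its value at $t=(1-\epsilon)(1-\gamma)$ is at most $(1-\epsilon^2+o(1))\gamma(1-\gamma)$ for any fixed $\epsilon>0$.

Every answer to this query leaves at most $\max(s,1-s)\,n\le e^{-(1-o(1))\lambda}n$ candidates, and MAX-GAIN does at least as well. So within $1+(1+o(1))\max\{0,\log(n\lambda)\}/\lambda$ rounds, fewer than $\sqrt{\log N}/\lambda$ candidates remain. After that, MAX-GAIN removes at least one candidate per round, because querying a candidate would do so. This proves (i). ∎

### 5.2. Proof of Theorem 7, Lower Bound

We prove (ii). Fix $0<\epsilon<1/2$ and put $r=\lfloor(1-\epsilon)\min(r_0,\delta)\rfloor$. We find a distance $l^\star$ such that, a.a.s., every set $R$ of $r$ nodes has at least two nodes at distance $l^\star$ from all of its members. Player 2 can then answer $l^\star$ for $r$ rounds without ending the game.

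By (1), any $M=\Omega(N\gamma^{(1+o(1))r})$ satisfies
$$M\ge(N\lambda)^{\epsilon/2}/\lambda\gg r\log N.\tag{4}$$
There are at most $N^r$ sets $R$. It therefore suffices to show that a fixed $R$ fails with probability $e^{-\Omega(M)}$ for such an $M$.

*Case 1: $i=0$ and $\gamma=p$.* Take $l^\star=1$. The number of common neighbours of $R$ is $\mathrm{Bin}(N-r,\gamma^r)$ with $r=o(N)$, and Chernoff's bound applies.

*Case 2: $i=0$ and $\gamma=1-p$, or $i\ge1$ and $\gamma=e^{-c}$.* Take $l^\star=i+2$. Here $c=\Theta(1)$, $1-\gamma=\Omega(1)$ and $r=O(\log N)$. Explore from $R$ to depth $i$. By (2), $b=|B(R,i)|\le(1+\xi)r\delta^i=o(N)$. The number of nodes outside $B(R,i+1)$ dominates $\mathrm{Bin}(N-b,(1-p)^b)$, and $(1-p)^b\ge\gamma^{(1+o(1))r}$. Again Chernoff's bound applies.

These nodes are at distance exactly $i+2$ from each member of $R$, because the diameter is a.a.s. at most $i+2$. To see this, explore from a node $u$ to depth $i+1$. Lemma 5 gives $|S(u,i+1)|=\Omega(N)$. So a node outside $B(u,i+1)$ has no neighbour in $S(u,i+1)$ with probability $e^{-\Omega(\delta)}=o(N^{-2})$.

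*Case 3: $i\ge1$ and $\gamma=1-e^{-c}-c/\delta$.* Take $l^\star=i+1$. Explore from $R$ to depth $i-1$ and put $F=B(R,i-1)$. Then
$$|F|\le(1+\xi)r\delta^{i-1}\le(1-\epsilon/2)\delta^i .$$

First, continue to depth $i$. The size of $U=V\setminus B(R,i)$ dominates a binomial variable with mean
$$(N-|F|)(1-p)^{|F|}\ge M_1=\tfrac12Ne^{-(1+o(1))rc/\delta}.$$

Second, reveal the pairs between $U$ and the sets $Z_w=B(w,i)\setminus F$ for $w\in R$. None of these pairs has been revealed before. A node of $U$ with a neighbour in every $Z_w$ is at distance exactly $i+1$ from every $w\in R$. These events are independent for different nodes of $U$, and by Harris's inequality each has probability at least $\prod_w h(|Z_w|)$. By (2), $|Z_w|\ge\epsilon\delta^i/3$. So Lemma 6 bounds this product below by $\pi=\frac12e^{-3/\epsilon}h(z)^r$.

By (3),
$$e^{-(1+o(1))c/\delta}\,h(z)\ge1-(1+o(1))(c/\delta+e^{-c})=\gamma^{1+o(1)}.\tag{5}$$
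Hence $M=M_1\pi=\Omega(N\gamma^{(1+o(1))r})$. Apply Chernoff's bound to each of the two steps. Except with probability $e^{-\Omega(M)}$, we have $|U|\ge M_1/2$, and at least $M/4\ge2$ nodes of $U$ have a neighbour in every $Z_w$.

Letting $\epsilon\to0$ proves (ii). ∎

**Remark.** For $l^\star=i+1$, the constant answer cannot work beyond about $\delta$ rounds. A node at distance $i+1$ from $w$ is at distance $i$ from some neighbour of $w$, so no node is at distance $i+1$ from all of $B(w,1)$. The proof in [9, Section 6.4] misses this. It treats all pairs between a surviving node and $S(w,i)$ as unrevealed, although those ending in $B(R,i-1)$ are already known to be non-edges.

### 5.3. Proof of Proposition 2

Here $e^{-c}=o(c/\delta)$, so $\lambda=(\alpha+o(1))\log(\delta)/\delta$ and $N\lambda=(1+o(1))\delta^i$. This gives the stated value of $r_0$.

Fix a node $w$, with neighbours $w_1,w_2,\dots$ in increasing order of label. By (2) it has at most $(1+\xi)\delta$ of them. Player 1 queries $w$. If the answer is $i+1$, she queries $w_1,w_2,\dots$ until she receives the answer $i$, which must happen. In either case she then runs MAX-GAIN. Let $C_0=V\setminus S(w,i+1)$, and for $j\ge1$ let $C_j$ be the set of targets for which she stops at $w_j$. We claim that a.a.s.
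$$|C_j|\le\delta^{\,i-\alpha j/\delta+o(1)}\quad\text{for all }j.\tag{6}$$

Explore from $w$ to depth $i$. This determines the sets $Y_j=B(w_j,i-1)\setminus B(w,i-1)$. By (2), $|Y_j|\le2\delta^{i-1}$ and
$$|Y_1\cup\dots\cup Y_{j-1}|\ge|B(\{w_1,\dots,w_{j-1}\},i-1)|-|B(w,i-1)|\ge(j-o(\delta))\delta^{i-1}.$$
For $j\ge1$, the set $C_j$ consists of the nodes outside $B(w,i)$ that have a neighbour in $Y_j$ and none in $Y_1\cup\dots\cup Y_{j-1}$. So $|C_j|$ is binomial with mean at most
$$2Np\,\delta^{i-1}e^{-(j-o(\delta))c/\delta}=\delta^{\,i-\alpha j/\delta+o(1)}.$$
The set $C_0$ consists of $B(w,i)$ and a binomial number of further nodes, with mean at most $Ne^{-(1-o(1))c}\le\delta^i$. All these bounds are at least $\delta^{i-\alpha-o(1)}\gg\log N$, so Chernoff's bound gives (6).

By (6) and Theorem 7(i), a target in $C_j$ is found within
$$1+j+\max\Big\{0,\frac{(i-1)\delta}{\alpha}-j\Big\}+o(\delta)\le\max\Big\{1,\frac{i-1}{\alpha}\Big\}\delta+o(\delta)$$
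queries. ∎

## 6. Discussion

It was conjectured in [9] that the factor $\eta$ in the lower bound could be raised to $1$. Theorem 1 refutes this whenever $\eta$ stays away from $1$, for example at $p=N^{-1/3}$. The reason is that Player 1 only needs to reduce the candidates from $N$ to about $1/\lambda$, after which she can try them one by one. The resulting value $\log(N\lambda)/\lambda$ has the same form as the domination number of a random graph [6].

The leading constant for exceptional $p$ remains open in general. For $i=2$ and $1<\alpha<2$, Proposition 2 and Theorem 7(ii) give $\mathrm{SMD}(G)=(1+o(1))\delta$. For larger $i$, Player 1 may gain more by querying several neighbourhoods in turn. Our argument is adaptive, so it does not close the corresponding gap for the MD in [2].

## Appendix A. Additional Proofs

### A.1. Proof of Theorem 7(iii)

We may assume $r_1>\delta$. Then $\lambda\delta<\log N$, so we are in Case 3 of Section 5.2, with $c\to\infty$ and $c<\log N$. Player 1 now has time to query whole neighbourhoods, so Player 2 must occasionally give a smaller answer.

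Fix $0<\epsilon<1/2$, and put $r=\lfloor(1-\epsilon)r_1\rfloor$ and $m=\lceil3r_1/\delta\rceil$. Then $4\le m\le4r_1/\delta$, so $\delta^m\le N^{1/25}$ and $m<i\le\log N$. Say that an ordered edge $(x,y)$ *leads to* a set $T$ if it is the first edge of a path of length at most $m+1$ that ends in $T$.

**Lemma 8.** *A.a.s., for all $X,T\subseteq V$, at most $|T|+2|X|^2$ edges $(x,y)$ with $x\in X$ lead to $T$.*

*Proof.* The expected number of connected subgraphs with $s\le8m$ nodes and $s+1$ edges is at most
$$\sum_{s\le 8m}\binom Ns s^{s+2}p^{s+1}\le N^{9/25-1+o(1)},$$
so a.a.s. there are none. Then no two nodes are joined by three paths of length at most $2m+2$, and no node lies on two cycles of length at most $2m+2$.

Discard the edges $(x,y)$ that start such a path to another node of $X$, or that lie on such a cycle. At most $2|X|^2$ edges are discarded. Suppose that two remaining edges lead to the same node, along paths $Q$ and $Q'$. Each path meets $X$ only in its first node. Follow $Q$ until it first meets $Q'$ outside $X$, and then follow $Q'$ backwards. This gives a path or cycle of the discarded kind, a contradiction. ∎

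**The strategy.** Let $R$ be the set of nodes queried so far. Call $x$ *crowded* if more than $\delta/2$ edges $(x,y)$ lead to $R$. By Lemma 8, each query adds at most three such edges at $x$. Moreover, fewer than $m$ nodes become crowded in $r$ rounds, since $m\delta/2>r+2m^2$.

Player 2 keeps a *height* function $K:V\to\{0,1,\dots\}$, initially zero, with $|K(x)-K(y)|\le d(x,y)$. He answers a query $w$ with $i+1-K(w)$. A *peak* is a node with no higher neighbour.

After answering, he inspects the newly crowded nodes one at a time. If such a node $x$ is a peak, he picks an uncrowded neighbour $y$ such that $(x,y)$ does not lead to $R$. At most $\delta/2+3+m$ neighbours are excluded, so $y$ exists by (2). He then replaces $K$ by
$$\max\{K,\ K(x)+1-d(y,\cdot)\}.$$

After this update $x$ is not a peak, and every node other than $y$ whose height rose has a higher neighbour. So $y$ is the only possible new peak, and the sum of the heights of the peaks grows by at most one. Consequently this sum stays below $m$, and no crowded node is a peak at the end of a round.

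The height of a node $w\in R$ never changes. Otherwise $d(y,w)\le K(x)-K(w)\le\min\{m,d(x,w)\}$. A shortest path from $y$ to $w$ would then avoid $x$, so $(x,y)$ would lead to $R$.

After $r$ rounds, let $P$ consist of $R$ and the peaks of positive height, and let $Y$ be the set of peaks in $P$. Define
$$g(x)=\min_{w\in P}\,(K(w)+d(w,x)).$$
From any $w\in R$ one can climb to some $y\in Y$ in $K(y)-K(w)$ steps. Hence a node $v$ is consistent with all the answers if
$$g(v)\ge i+1\quad\text{and}\quad d(v,y)\le i+1-K(y)\ \text{ for all }y\in Y.\tag{7}$$

If a neighbour $x$ of $y\in Y$ has $g(x)\le K(y)$, then $(y,x)$ leads to $P$, by the same shortest-path argument. At most $\delta/2$ edges at $y$ lead to $R$, and at most $m+2$ lead to $P\setminus R$. Therefore
$$\text{each }y\in Y\text{ has at least }\delta/3\text{ neighbours }x\text{ with }g(x)=K(y)+1.\tag{8}$$

**Two candidates remain.** Fix in advance sets $Y\subseteq P$ with $|P|\le r+m=(1+o(1))r$, and heights $K:P\to\{0,\dots,m\}$ with $\sum_{y\in Y}K(y)\le m$. There are at most $N^{2r}$ choices. It suffices to show that, with probability $o(N^{-2r})$ at most, (2) and (8) hold but fewer than two nodes satisfy (7).

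Reveal the sets $D_j=\{x:g(x)\le j\}$ in order; $D_j$ is determined by the pairs that meet $D_{j-1}$. Put $F=D_{i-1}\subseteq B(P,i-1)$. By (2),
$$|F|\le(1+o(1))r\delta^{i-1}\le m\delta^i=o(\xi N).$$

For $y\in Y$ and $j>K(y)$, let $A_j=B(y,j-K(y))\setminus D_{j-1}$. By (8), $|A_{K(y)+1}|\ge\delta/3$. Every node outside $D_j$ with a neighbour in $A_j$ belongs to $A_{j+1}$, and these pairs are still unrevealed once $D_j$ is known. For $j<i$ we have $p|A_j|\le2c/\delta=o(\xi)$, so $|A_{j+1}|$ dominates a binomial variable with mean at least $(1-\xi)\delta|A_j|$.

By Chernoff's bound and induction, $|A_{j+1}|\ge(1-2\xi)\delta|A_j|$ for all such $y$ and $j$, except with probability $e^{-\Omega(\xi^2\delta^2)}$. This is small enough, because $\xi^2\delta^2\gg\delta\log^2N\ge r\log N$. Since $i\xi\to0$, the sets $Z_y=A_i=B(y,i-K(y))\setminus F$ then satisfy $|Z_y|\ge\delta^{i-K(y)}/4$.

Now repeat the two steps of Case 3 with $U=V\setminus D_i$, noting that $D_i=B(F,1)$ because $m<i$. The bound $M_1$ is unchanged, and a node of $U$ with a neighbour in every $Z_y$ satisfies (7). In the product $\prod_{y\in Y}h(|Z_y|)$:

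- the nodes of height zero contribute at least $\frac12e^{-4m}h(z)^{(1+o(1))r}$, by Lemma 6;
- a node of positive height contributes at least $1-\exp(-c\delta^{-K(y)}/4)\ge\delta^{-K(y)}$, so together these contribute at least $\delta^{-m}$.

By (5), we may therefore take $M=\Omega(N\gamma^{(1+o(1))r}\delta^{-2m})$. The definitions of $r$, $m$ and $r_1$ give
$$\lambda r+2m\log\delta\le(1-\epsilon)\log(N\lambda),$$
so (4) still holds, and the failure probability $e^{-\Omega(M)}$ is $o(N^{-2r})$. Hence a.a.s. at least two candidates remain after $r$ rounds, whatever Player 1 does. Letting $\epsilon\to0$ proves (iii). ∎
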